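# Purity, proper base change and Lefschetz duality for all log motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Park's $\mathbb A^1$-local motivic homotopy theory of fs log schemes, we prove Poincaré duality for every vertical log smooth morphism, exact or not, with arbitrary coefficients. For $\mathrm{SH}$, a proper log smooth morphism is pure if and only if it is vertical. For $\mathrm{SH}$ and similar theories we also prove proper base change with no condition on the log structures. Finally we prove Lefschetz duality over an arbitrary log base, as expected by Park.

## 1. Introduction

### Setting

Fix a separated noetherian scheme $B$ of finite dimension. A *log scheme* is an fs log scheme with Zariski log structure, separated and of finite type over $B$. We write $\underline X$ for the underlying scheme and $X^\circ$ for the open locus of trivial log structure.

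A morphism $f:X\to S$ is *vertical at $x$* if every element of $\mathcal M_{X,x}$ divides the image of an element of $\mathcal M_{S,f(x)}$. These points form an open subset $X^{\rm ver}=X-\partial_SX$.

Let $\mathscr T$ be a dividing Nisnevich sheaf of stable presentably symmetric monoidal $\infty$-categories satisfying the axioms of [P2]:

* **(T1)** For log smooth $f:X\to S$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula. Put $M_S(X)=f_\sharp\mathbf 1$.
* **(T2)** For a strict closed immersion $i$ with open complement $j$, the functor $i_*$ is fully faithful and $(i^*,j^*)$ is conservative.
* **(T3)** $M_S(X\times\mathbb A^1)\simeq M_S(X)$, and $\mathbf 1(1)$ is invertible.
* **(T4)** $M_S(X^{\rm ver})\to M_S(X)$ is invertible.
* **(T5)** The objects $M_S(X)(d)[n]$ generate $\mathscr T(S)$.

The main example is $\mathrm{SH}$ [P1]. The motives of *exact* log smooth morphisms generate a subcategory $\mathscr T^{\rm ex}(S)\subset\mathscr T(S)$, which is in general smaller.

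For log smooth $f:X\to S$, with diagonal $\Delta$ and projections $p_1,p_2:X\times_SX\to X$, put $\omega_f=p_{2\sharp}\Delta_*\mathbf 1$. The Gysin isomorphism [P2, Theorem 3.4.1, Proposition 4.1.2] identifies $\omega_f$ with the Thom object of the log tangent bundle. A proper log smooth $f$ is *pure* if the exchange map
$$\mathfrak p_f:\ f_\sharp\simeq f_\sharp p_{1*}\Delta_*\longrightarrow f_*p_{2\sharp}\Delta_*$$
is invertible.

### Previously known results

Strict proper smooth morphisms are pure, by work of Voevodsky, Röndigs, Ayoub and Cisinski–Déglise [A, CD]. The purity theorem of [P2, Theorem 5.2.11] adds the base changes of one nodal conic.

The best later results known to me are those of Park [P3, P4]. They concern only $\mathscr T^{\rm ex}$, for a *log motivic $\infty$-category* $\mathscr T$, a notion involving two further axioms. In that setting [P3] constructs $f_!$ and proves the support property and the projection formula. Assuming also compactness or strict étale descent, [P4, Theorem 1.3.1] proves:

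1. base change $g^*f_!\simeq f'_!g'^*$, if $f$ or $g$ is $\mathbb Q$-integral;
2. Poincaré duality for exact vertical log smooth morphisms;
3. Lefschetz duality, if the base has trivial log structure.

Lefschetz duality for exact log smooth morphisms over a general base is stated as an expectation in [P4, §1.3]. The restrictions in 2 and 3 remain in the recent Kummer étale version [P5]. For torsion sheaves in the full log étale topology, proper base change is due to Kato and Nakayama [N2, Theorem 6.1].

### New results

**Theorem A.** *Assume only (T1)–(T5).*

1. *If $f$ is proper and vertical, then $f_*$ preserves colimits, commutes with every base change, satisfies the projection formula, and commutes with $v_\sharp$ for every log smooth $v$.*
2. *Every proper vertical log smooth morphism is pure.*
3. *For every vertical log smooth $f$, there are natural isomorphisms $f_\sharp\simeq f_!(\omega_f\otimes-)$ and $f^!\simeq\omega_f\otimes f^*$ on the whole of $\mathscr T$.*

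Purity is local on $S$ and involves only log schemes of finite type over $S$. Taking $B=\underline S$ affine therefore gives part 2 in the noetherian generality of [P2].

For non-vertical morphisms we use two hypotheses. An object *vanishes off* an open subset if its pullback to the closed complement is zero.

* **(N)** If $Y$ has a chart $\mathbb N$ and $\rho:Y\to\underline Y$ is the canonical map, then $F\to\rho_*\rho^*F$ is invertible whenever $F$ vanishes off $Y^\circ$.
* **(Σ)** $f_*$ preserves colimits for every proper $f$.

Condition (N) is the last axiom of a log motivic $\infty$-category (see §7). Condition (Σ) holds if all $M_S(X)$ are compact. So both hold for $\mathrm{SH}$, and for modules over any commutative algebra in $\mathrm{SH}(B)$, by [P3, Theorems 2.1.2, 2.2.6].

**Theorem B.** *Assume (N) and (Σ). For every proper morphism $f$, the functor $f_*$ on $\mathscr T$ commutes with every base change and satisfies the projection formula. Hence every morphism has a functor $f_!$, with right adjoint $f^!$, that is compatible with composition and every base change and satisfies the projection formula. If $X\to S$ is proper and log smooth, then $M_S(X)$ is dualizable.*

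**Theorem C.** *Assume (N) and (Σ). Let $f:X\to S$ be any log smooth morphism and $j:X^{\rm ver}\to X$ the inclusion. For $K\in\mathscr T^{\rm ex}(X)$ and $G\in\mathscr T(S)$, there is a natural isomorphism*
$$\operatorname{Hom}(f_!K,G)\simeq\operatorname{Hom}(K,\ j_\sharp j^*f^*G\otimes\omega_f).$$
*In particular, the Lefschetz duality expected in [P4, §1.3] holds for every compactly generated log motivic $\infty$-category.*

Section 7 shows that verticality in Theorem A(2), hypothesis (N) in Theorem B, and the condition on $K$ in Theorem C cannot be dropped. The compatibilities of $f_!$ are given as natural isomorphisms; higher coherences are not treated.

Theorem A rests on the observation that a vertical enlargement of a log structure embeds locally in a product of nodal conics. We reprove purity of the conic, because the proof in [P2] uses a statement that fails in $\mathscr T$ (Example 7.3).

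## 2. Preliminaries

### Log geometry

Monoids are written multiplicatively. Let $\mathbb A_{\mathbb N}\subset\square$ denote $\mathbb A^1\subset\mathbb P^1$ with the log structure at $0$.

We use the following facts from [P1, §2.3]. The formation of $X^{\rm ver}$ commutes with base change. Strict morphisms, log étale morphisms and composites of vertical morphisms are vertical. If $gf$ is vertical, so is $f$.

Dividing covers are stable under base change and include log blow-ups and pullbacks of toric subdivisions [BPØ]. They induce equivalences on $\mathscr T$.

Every $f:X\to S$ factors as
$$X\xrightarrow{q_f}X^{\rm st}:=\underline X\times_{\underline S}S\to S.$$
The first map is the identity on schemes, hence proper, and the second is strict.

A *closed immersion* $i:Z\to Y$ is a closed immersion of schemes for which $i^*\mathcal M_Y\to\mathcal M_Z$ is surjective. Every section of a morphism is a closed immersion.

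**Lemma 2.1.** *Zariski locally on $Y$, a closed immersion $Z\to Y$ is a strict closed immersion followed by a log blow-up.*

*Proof.* This is Kato's exactification. Near $z\in Z$ take an fs chart $P$ of $Y$. The map $P^{\rm gp}\to\overline{\mathcal M}{}^{\rm gp}_{Z,z}$ is surjective. So the preimage $Q\subset P^{\rm gp}$ of $\overline{\mathcal M}_{Z,z}$ is a chart of $Z$ near $z$ [K, (2.10)].

Write generators of $Q$ as $p_1/p_0,\dots,p_n/p_0$ with $p_i\in P$. Then $Y\times_{\mathbb A_P}\mathbb A_Q$ is open in the log blow-up $Y'$ of $Y$ along $(p_0,\dots,p_n)$. The resulting map $Z\to Y'$ is strict. It is a closed immersion because $Y'\to Y$ is separated. ∎

### Exchange maps

Write $\Gamma(X,K)$ for the mapping spectrum from $\mathbf 1$ to $K$, omitting evident pullbacks. By (T4), (T5) and Mayer–Vietoris, $\mathscr T(S)$ is generated by twists and shifts of $M_S(V)$ with $V$ vertical and log smooth. In doing so we may replace $V$ by a dividing cover, or by arbitrarily small open subsets.

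Let $f:X\to S$ be a morphism and $v:V\to S$ a log smooth morphism, with base changes $f'$ and $v'$. The map
$$\mathrm{Ex}(f,v):v_\sharp f'_*\to f_*v'_\sharp$$
is adjoint to $f^*v_\sharp f'_*\simeq v'_\sharp f'^*f'_*\to v'_\sharp$. It is compatible with restriction to open subsets of $S$. It satisfies the usual pasting laws
$$\mathrm{Ex}(fh,v)=f_*\mathrm{Ex}(h,v')\circ\mathrm{Ex}(f,v)h'_*,\tag{1}$$
$$\mathrm{Ex}(f,vw)=\mathrm{Ex}(f,v)w'_\sharp\circ v_\sharp\mathrm{Ex}(f',w).\tag{2}$$

We say that $f$ has the *support property* if $f_*K$ vanishes off $U$ whenever $K$ vanishes off $f^{-1}U$. Equivalently, $\mathrm{Ex}(f,j)$ is invertible for every open immersion $j$.

**Lemma 2.2.** *If every base change of $f$ has the support property, then $f_*$ commutes with every base change.*

*Proof.* Base change along log smooth morphisms follows from (T1) by adjunction. For a strict closed immersion $i$ with complement $j$, localization reduces us to the objects $i'_*K$ and $j'_\sharp K$. The first case follows from full faithfulness of $i_*$ and $i'_*$. In the second, both sides vanish.

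For general $S'\to S$ the question is local on $S'$ and $S$. Local generators of $\mathcal O_{S'}$ and $\mathcal M_{S'}$ give a closed immersion $S'\to S\times\mathbb A^m\times\mathbb A_{\mathbb N}^n$. By Lemma 2.1, $S'\to S$ is then locally a strict closed immersion followed by a log smooth morphism. ∎

Call a proper morphism *good* if, for each of its base changes $f$, the functor $f_*$ preserves colimits and $\mathrm{Ex}(f,v)$ is invertible for all log smooth $v$. Goodness is stable under composition and base change, and is Zariski local on the target. Formula (1) gives:

> **(∗)** If $h$ and $fh$ are good, then $\mathrm{Ex}(f,v)$ is invertible on the essential image of $h'_*$.

**Lemma 2.3.** *Good morphisms satisfy the support property, base change and the projection formula. Dividing covers and closed immersions are good.*

*Proof.* Base change follows from Lemma 2.2. Consider the projection map
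$$\mathrm{pr}_f(K,F):f_*K\otimes F\to f_*(K\otimes f^*F).$$
For $F=M_S(V)$, axiom (T1) identifies it with $\mathrm{Ex}(f,v)$ at $v'^*K$. Both sides commute with colimits and twists in $F$, so (T5) gives the projection formula.

Dividing covers are good because they induce equivalences. Let $i$ be a strict closed immersion with complement $j$. Then $i_*$ identifies its source with $\ker j^*$, so it preserves colimits. Both sides of $\mathrm{Ex}(i,v)$ are killed by $j^*$, and $i^*\mathrm{Ex}(i,v)$ is invertible by (T1) and (T2). So $i$ is good. Lemma 2.1 now handles all closed immersions. ∎

For a log smooth $p:Y\to X$ with section $s$, put $\mathrm{Th}(p,s)=p_\sharp s_*\mathbf 1$. Since $s$ is good, this object commutes with base change, and $p_\sharp s_*K\simeq\mathrm{Th}(p,s)\otimes K$.

Suppose $s=es'$ with $e:Y'\to Y$ a log étale monomorphism. Then $s'$ is the base change of $s$ along $e$, so $\mathrm{Ex}(s,e)$ gives
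$$\mathrm{Th}(pe,s')\simeq\mathrm{Th}(p,s).\tag{3}$$
Locally on $X$, Lemma 2.1 lets us choose $e$ with $s'$ strict. Then $pe$ is strict, hence smooth, near $s'(X)$. Étale coordinates and Nisnevich excision show that $\mathrm{Th}(p,s)$ is locally $\mathbf 1(d)[2d]$.

In particular, $p_{2\sharp}\Delta_*\simeq\omega_f\otimes-$. The object $\omega_f$ commutes with base change and with restriction to open subsets of $X$. It is locally $\mathbf 1(d)[2d]$, hence invertible.

## 3. The nodal conic

Let $t\in\Gamma(S,\mathcal M_S)$. The log scheme $H=S\times_{\mathbb A_{\mathbb N}}\mathbb A_{\mathbb N^2}$ classifies pairs $(x,y)$ of sections of the log structure with $xy=t$. The open subsets $H_x$ and $H_y$ where $x$, respectively $y$, is a unit are copies of $S\times\mathbb G_m$.

Glue to $H$ two affine lines $D_x,D_y$ over $S$, with coordinates $x^{-1},y^{-1}$, along $H_x,H_y$. The result $g:W=W(t)\to S$ is the conic of [P2]. It is vertical and log smooth. It is proper, since in the universal case $S=\mathbb A_{\mathbb N}$ its underlying scheme is $\{x_1y_1=tx_0y_0\}\subset\mathbb P^1\times\mathbb P^1\times\mathbb A^1$. Note that $W(1)=\mathbb P^1_S$.

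**Lemma 3.1** (cf. [P2, §3.2]). *The maps $M_S(H_x)\to M_S(H)\leftarrow M_S(H_y)$ are invertible.*

*Proof.* Blow up $S\times\mathbb A_{\mathbb N}$, with coordinate $x$, along $(x,t)$. The charts are $H$ and a copy of $S\times\mathbb A_{\mathbb N}$ with coordinate $x/t$. The vertical locus of the second chart is where $x/t$ is a unit, and it lies in $H$.

So $H$ is the vertical locus of the blow-up, and $M_S(H)\to M_S(S\times\mathbb A_{\mathbb N})$ is invertible. But $H_x$ is the vertical locus of $S\times\mathbb A_{\mathbb N}$, so (T4) proves the claim for $H_x$. The other case is symmetric. ∎

**Proposition 3.2.** *The morphism $g$ is pure.*

*Proof.* Steps 1 and 3 below follow [P2, Lemmas 5.1.5, 5.1.6].

Call $K\in\mathscr T(W)$ *piecewise constant* if its restrictions to $H$, $D_x$ and $D_y$ are each pulled back from $S$. The object $\omega=\omega_g$ restricts to $\mathbf 1(1)[2]$ on all three. This is clear on the lines. On $H$, apply (3) to the log étale monomorphism
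$$\mathbb G_m\times H\to H\times_SH,\qquad(\lambda,x,y)\mapsto((\lambda x,\lambda^{-1}y),(x,y)).$$

*Step 1: $\mathfrak p_g$ is invertible on $s_*F$ for every section $s$ of $g$.* Let $s'$ be the section of $p_1$ obtained from $s$ by base change. Then $\Delta_*s_*F=s'_*s_*F$. Apply (∗) to $s$ and $gs=\mathrm{id}$.

*Step 2: $\mathfrak p_g$ is invertible on every piecewise constant $K$.* Let $s_x,s_y$ be the zero sections of $D_x,D_y$. Their complements are $H\cup D_y$ and $H\cup D_x$. Put
$$K_1=\mathrm{cofib}(s_{y*}s_y^!K\to K),\qquad K'=\mathrm{fib}(K_1\to s_{x*}s_x^*K_1).$$
By Step 1 it suffices to prove $g_\sharp K'=0=g_*(\omega\otimes K')$. Let $a:\mathbb A^1_S\to S$ be the projection and $s$ its zero section.

The object $K'$ is the $\sharp$-extension of its restriction to $H\cup D_y$, and is constant on $H$. By Mayer–Vietoris and Lemma 3.1, $g_\sharp K'$ can be computed on $D_y$. If $K|_{D_y}=a^*F$, we get
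$$g_\sharp K'\simeq\mathrm{cofib}(a_\sharp s_*s^!a^*F\to a_\sharp a^*F\simeq F).$$
This map is the counit of the equivalence $a_\sharp s_*\simeq(-)(1)[2]$, so the cofiber is zero.

Likewise $\omega\otimes K'$ is the $*$-extension of its restriction to $H\cup D_x$, and its direct image can be computed on $D_x$. If $(\omega\otimes K)|_{D_x}=a^*F'$, we get $\mathrm{fib}(a_*a^*F'\to F')=0$.

*Step 3.* View $\mathfrak p_g$ as a map from $L=g_\sharp$ to $R=g_*(\omega\otimes-)$. For any $K$, consider the unit and counit
$$\eta:K\to g^*LK,\qquad\epsilon:\omega^{-1}\otimes g^*RK\to K.$$
By Step 2, $\mathfrak p_g$ is invertible on the target of $\eta$ and on the source of $\epsilon$. The map $L\eta$ is a split monomorphism and $R\epsilon$ is a split epimorphism. By naturality, $\mathfrak p_g(K)$ has a left and a right inverse. ∎

**Proposition 3.3.** *The morphism $g$ is good.*

*Proof.* Every base change of $g$ has the same form, and $g_*\simeq g_\sharp(\omega^{-1}\otimes-)$ preserves colimits.

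Let $v:V\to S$ be log smooth, with base changes $u:W_V\to W$ and $\tilde u:(W\times_SW)_V\to W\times_SW$. Applying (2) to $vg_V=gu$ gives
$$\mathrm{Ex}(g,v)(p_{2,V})_\sharp\circ v_\sharp\mathrm{Ex}(g_V,g_V)=\mathrm{Ex}(g,g)\tilde u_\sharp\circ g_\sharp\mathrm{Ex}(p_1,u).$$
Evaluate this at $\Delta_{V*}K$. Three of the four maps are invertible:

* $\mathrm{Ex}(p_1,u)$, by (∗) for $p_1\Delta=\mathrm{id}$;
* $\mathrm{Ex}(g,g)$, by purity of $g$, since $\tilde u_\sharp\Delta_{V*}K\simeq\Delta_*u_\sharp K$;
* $\mathrm{Ex}(g_V,g_V)$, by purity of $g_V$.

Hence $\mathrm{Ex}(g,v)$ is invertible at $\omega_{g_V}\otimes K$. Every object has this form. ∎

## 4. Proof of Theorem A

**Proposition 4.1.** *Every strict proper morphism $f:X\to S$ is good.*

*Proof.* We use the standard dévissage by Chow's lemma (cf. [CD, §2.4]). Assume $S$ affine. By noetherian induction, assume the result for all strictly smaller closed subschemes of $X$. By (T2) we may assume that $X$ is reduced.

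Apply the usual proof of Chow's lemma to one irreducible component, compactifying its affine open subsets inside powers of $\mathbb P^1$. This gives a closed subscheme $X'\subset X\times(\mathbb P^1)^n$ with two properties: $X'\to S\times(\mathbb P^1)^n$ is a closed immersion, and $\pi:X'\to X$ is an isomorphism over a nonempty open subset $j:U\to X$.

Since $\mathbb P^1_S=W(1)$, both $\pi$ and $f\pi$ are good. If $i$ is the closed complement of $U$, then $i$ and $fi$ are good. The support property of $\pi$ gives a cofiber sequence
$$\pi_*j'_\sharp j^*K\to K\to i_*i^*K,$$
also after any base change. Thus $f_*$ preserves colimits, and (∗) shows that all the exchange maps are invertible. ∎

**Proof of Theorem A(1) and A(2).** We show that every proper vertical $f:X\to S$ is good. By Proposition 4.1 it suffices to treat $q_f:X\to Y=X^{\rm st}$. The question is local on $Y$, which has the same underlying space as $X$.

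Choose local sections $x_1,\dots,x_n$ generating a chart of $X$. By verticality, after shrinking there are sections $t_i$ of $\mathcal M_Y$ and $y_i$ of $\mathcal M_X$ with $x_iy_i=t_i$. They define a factorization
$$X\to W(t_1)\times_Y\dots\times_YW(t_n)\to Y.$$
On schemes, the first map is a section of a separated morphism. It is also surjective on log structures. So it is a closed immersion, hence good. The second map is good by Proposition 3.3.

Part 1 now follows from Lemma 2.3. Part 2 follows because $\mathfrak p_f$ is $\mathrm{Ex}(f,f)$ evaluated on $\Delta_*$. ∎

### Exceptional direct images

A *model* of $f:X\to S$ is a factorization
$$X\xrightarrow{\gamma}Y\xrightarrow{j}\overline Y\xrightarrow{p}S$$
with $\gamma,p$ proper and $j$ an open immersion. Nagata's theorem gives a *standard model*, in which $\gamma=q_f$ and $p$ is strict. This is the factorization used by Nakayama [N1, §5.4] and in [P3].

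Two models have a *product model*
$$X\xrightarrow{\gamma_{12}}Y_1\times_SY_2\xrightarrow{j_{12}}\overline Y_1\times_S\overline Y_2\to S.$$
Let $h$ be the projection from $\overline Y_1\times_S\overline Y_2$ to $\overline Y_1$, and let $j'$ be the inclusion of $h^{-1}Y_1$. The map $\gamma':X\to h^{-1}Y_1$ is proper, so its image is closed. It follows that
$$j_{12\sharp}\gamma_{12*}K\simeq j'_\sharp\gamma'_*K.$$
The restriction of $h_*j'_\sharp\gamma'_*K$ to $Y_1$ is $\gamma_{1*}K$. Hence there is a natural map
$$j_{1\sharp}\gamma_{1*}K\to h_*j_{12\sharp}\gamma_{12*}K,\tag{4}$$
which is invertible if its target vanishes off $Y_1$.

**Lemma 4.2.** *Let $\mathcal V$ be the class of vertical morphisms or the class of all morphisms. Suppose that proper direct images along morphisms in $\mathcal V$ preserve colimits and satisfy the support property and the projection formula. For $f\in\mathcal V$, put $f_!=p_*j_\sharp\gamma_*$, using a model with $p,\gamma\in\mathcal V$.*

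*Then $f_!$ is independent of the model up to natural isomorphism. It has a right adjoint $f^!$, satisfies base change and the projection formula, and $(gf)_!\simeq g_!f_!$.*

*Proof.* Independence follows from (4). Preservation of colimits, base change and the projection formula hold for each of the three factors, using Lemma 2.2.

For composition, take a standard model $g=p'j'\gamma'$. By definition $\gamma'_*f_!\simeq(\gamma'f)_!$. A standard model $rk\delta$ of $j'\gamma'f$ restricts to a model of $\gamma'f$. The support property of $r$ therefore gives $j'_\sharp(\gamma'f)_!\simeq r_*k_\sharp\delta_*$. Now apply $p'_*$. ∎

**Proof of Theorem A(3).** By A(1), Lemma 4.2 applies to vertical morphisms. Pull a standard model of $f$ back along $f$ to obtain a model of $p_1$. The proper factors are good, so $f_\sharp p_{1!}\simeq f_!p_{2\sharp}$. Therefore
$$f_\sharp\simeq f_\sharp p_{1!}\Delta_*\simeq f_!p_{2\sharp}\Delta_*\simeq f_!(\omega_f\otimes-).$$
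Passing to right adjoints gives the formula for $f^!$. ∎

## 5. Proof of Theorem B

Assume (N) throughout this section. For $f:X\to S$, call $K\in\mathscr T(X)$ *$f$-admissible* if $\mathrm{pr}_f(K,F)$ is invertible for all $F$. Transitivity of projection maps gives:

> **(∗∗)** If $K$ is $h$-admissible, then $K$ is $fh$-admissible if and only if $h_*K$ is $f$-admissible.

**Lemma 5.1.** *Let $h:X\to S$ be proper and an isomorphism over an open subset $O\subset S^\circ$. If $F$ vanishes off $O$, then $F\to h_*h^*F$ is invertible.*

*Proof.* If $h$ is vertical, this follows from the support property.

Next suppose that $h$ is the map $Y\to\underline Y$. Locally choose a chart of $Y$, and let $t$ be the product of its generators. Let $Y_1$ be $\underline Y$ with the log structure defined by $\mathbb N\to\mathcal O_Y$, sending the generator to the image of $t$. Then $Y\to Y_1$ is proper, vertical, and an isomorphism over $Y_1^\circ=Y^\circ$. Combine the first case with (N).

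In general we test against $M_S(V)(d)$ with $V$ vertical and log smooth, absorbing the twist into $F$. By verticality, $V_O$ has trivial log structure. So $F|_V$ is the pullback of an object $F_0\in\mathscr T(\underline V)$ vanishing off $V_O$. Put $V'=V\times_SX$ and consider
$$\begin{array}{ccc}\Gamma(\underline V,F_0)&\to&\Gamma(\underline{V'},F_0)\\ \downarrow&&\downarrow\\ \Gamma(V,F_0)&\to&\Gamma(V',F_0).\end{array}$$
The top map is invertible by the first case, and the two downward maps by the second. So the bottom map is invertible. ∎

The next lemma says that a non-vertical proper morphism behaves well on objects coming from a vertical one.

**Lemma 5.2.** *Let $h:X\to S$ be proper, $U\subset S$ open, and $j':X_U\to X$ the inclusion. Let $\gamma:Z\to X_U$ be proper, with $Z$ vertical over $S$. For $K\in\mathscr T(Z)$, put $L=j'_\sharp\gamma_*K$. Then $h_*L$ vanishes off $U$, and $L$ is $h$-admissible.*

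*Proof.* Both $\gamma$ and $Z\to U$ are proper and vertical, hence good.

We first prove the vanishing. By Proposition 4.1 we may replace $S$ by $X^{\rm st}$, so that $\underline h$ is the identity. Working locally, assume that $S$ and $X$ have charts. Decompose $K$ by localization along $S^\circ$ and its complement. Since $\gamma$ and closed immersions are good, this reduces us to two cases.

*Case 1: $U\subset S^\circ$.* Then $Z$ has trivial log structure, so $\gamma$ factors through $O=(X_U)^\circ$, and $L$ vanishes off $O$. As $h$ is an isomorphism over $O$, we have $L=h^*F$ with $F$ vanishing off $O$. Lemma 5.1 gives $h_*L\simeq F$.

*Case 2: $S^\circ=\emptyset$.* Let $t$ and $x$ be the products of the generators of the charts of $S$ and $X$. Then $t$ is nowhere a unit. Since $Z$ is quasi-compact and vertical over $S$, there is an $n$ such that $x$ divides $t^n$ on $Z$.

Let $X'$ be the log blow-up of $X$ along $(x,t^{n+1})$. Let $X''\subset X'$ be the reduced strict closed complement of the chart where $t^{n+1}$ divides $x$. On $X''$ the section $x$ divides $t^{n+1}$. Every local section of $\mathcal M_{X''}$ divides a power of $x$, so $X''$ is vertical over $S$. Thus $e:X''\to X$ and $he$ are both good.

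The map $Z\to X$ lifts to $X'$. Its image lies in $X''$, since $t^{n+1}\mid x\mid t^n$ at a point would make $t$ a unit there. Replacing $Z$ by $Z_{\rm red}$, we obtain $\gamma'':Z\to X''_U$. With $j'':X''_U\to X''$ the inclusion, we get
$$h_*L\simeq(he)_*j''_\sharp\gamma''_*K,$$
which vanishes off $U$.

For admissibility, note that $L\otimes h^*F\simeq j'_\sharp\gamma_*(K\otimes F|_Z)$. So both sides of $\mathrm{pr}_h(L,F)$ vanish off $U$. Over $U$ the map is invertible by (∗∗), since $\gamma$ and $Z\to U$ are good. ∎

**Lemma 5.3.** *For any log scheme $Z$, let $\pi_r:Z\times\square^r\to Z\times(\mathbb P^1)^r$ be the canonical map. Every object $\pi_r^*E$ is $\pi_r$-admissible.*

*Proof.* It suffices to treat $E=\mathbf 1$, because
$$\mathrm{pr}(\mathbf 1,E\otimes F)=\mathrm{pr}(\pi_r^*E,F)\circ(\mathrm{pr}(\mathbf 1,E)\otimes F).$$

First let $r=1$. Write $\pi=\pi_1$, let $p:Z\times\mathbb P^1\to Z$ be the projection, and let $i$ be the zero section, with complement $j$. The cofiber $C(F)$ of $\mathrm{pr}_\pi(\mathbf 1,F)$ is supported on the zero section.

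If $F=j_\sharp F_0$, then $C(F)=0$ by Lemma 5.2 with $\gamma=\mathrm{id}$.

If $F=p^*F_0$, then $p_*C(F)$ is the cofiber of $\mathrm{pr}_{p\pi}(\mathbf 1,F_0)$, since $p$ is good. This cofiber vanishes because $(p\pi)^*$ is fully faithful by (T3) and (T4). As $C(F)$ is supported on a section of $p$, it is zero.

The object $i_*F_0$ is the cofiber of $j_\sharp j^*p^*F_0\to p^*F_0$. Localization now gives $C(F)=0$ for all $F$.

For $r>1$, factor $\pi_r$ as
$$Z\times\square^r\xrightarrow{\pi'}Z\times\square\times(\mathbb P^1)^{r-1}\xrightarrow{\pi''}Z\times(\mathbb P^1)^r.$$
By induction, $\mathbf 1$ is $\pi'$-admissible. By log smooth base change, $\pi'_*\mathbf 1$ is pulled back from $Z\times(\mathbb P^1)^{r-1}$. So it is $\pi''$-admissible by the case $r=1$. Apply (∗∗). ∎

Call $V\to S$ *split* if $V=V_0\times_{\mathbb A^r}\mathbb A_{\mathbb N}^r$ over $S$, for some vertical $V_0\to S$ and some map $V_0\to\mathbb A^r$. This property passes to open subsets of $V$.

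Call $V$ *locally free* if all the monoids $\overline{\mathcal M}_{V,z}$ are free. By toric resolution, every log scheme has, Zariski locally, a locally free dividing cover.

**Lemma 5.4.** *If $V$ is locally free, then every $V\to S$ is split Zariski locally on $V$. If $V\to S$ is log smooth, we can arrange that $V\to S\times\mathbb A_{\mathbb N}^r$ is log smooth.*

*Proof.* Near $z$, choose a chart $x_1,\dots,x_n$ lifting the basis of $\overline{\mathcal M}_{V,z}$. Number it so that $x_{r+1},\dots,x_n$ generate the smallest face containing the image of $\mathcal M_S$. Let $V_0$ be $\underline V$ with the log structure generated by $x_{r+1},\dots,x_n$. Near $z$ the morphism to $S$ factors through $V_0$, and $V_0\to S$ is vertical. This gives the splitting.

The exponents of $x_1,\dots,x_r$ define a map $\mathcal M_{V,z}\to k(z)^r$. Together with the zero map on $\mathcal O_{V,z}$, it is a log derivation over $S$. So $d\log x_1,\dots,d\log x_r$ are linearly independent in $\Omega^1_{V/S}\otimes k(z)$. The last assertion follows from the differential criterion for log smoothness [K, (3.12)]. ∎

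**Proof of Theorem B.** Let $f:X\to S$ be proper. We first show that every object is $f$-admissible. By (Σ), it suffices to treat generators. By Lemma 5.4, we may take these to be $M_X(V)$, where $v:V\to X$ is vertical and log smooth, $\omega_v\simeq\mathbf 1(d)[2d]$, and $V\to S$ is split.

Take a standard model $v=\bar v\,j\,q_v$. By Theorem A(3),
$$M_X(V)\simeq\bar v_*j_\sharp q_{v*}\mathbf 1(d)[2d].$$
By (∗∗), it suffices to prove the following claim for the model $(f\bar v)\,j\,q_v$ of $V\to S$.

*Claim. If $pj\gamma$ is a model of $V\to S$ with $\gamma$ vertical, then $j_\sharp\gamma_*\mathbf 1$ is $p$-admissible.*

The truth of the claim does not depend on the model. Indeed, compare two such models with their product model. By Lemma 5.2, the object $j_{12\sharp}\gamma_{12*}\mathbf 1\simeq j'_\sharp\gamma'_*\mathbf 1$ is $h$-admissible and (4) is invertible. Then (∗∗) applies, and likewise for the other projection.

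It remains to exhibit one model satisfying the claim. Write $V=V_0\times_{\mathbb A^r}\mathbb A^r_{\mathbb N}$, and take a standard model $V_0\to Y_0\subset Z\to S$. The map $V_0\to Y_0\times(\mathbb P^1)^r$ is proper and vertical. Let $E\in\mathscr T(Z\times(\mathbb P^1)^r)$ be the extension by zero of the direct image of $\mathbf 1$ along it. Pullback along $\pi_r$ gives a model
$$V\xrightarrow{\gamma}Y_0\times\square^r\xrightarrow{j}Z\times\square^r\to S$$
with $\gamma$ vertical. By Theorem A(1), $j_\sharp\gamma_*\mathbf 1\simeq\pi_r^*E$. This is $\pi_r$-admissible by Lemma 5.3, and $Z\times(\mathbb P^1)^r\to S$ is good. So (∗∗) proves the claim.

We have proved the projection formula for all proper morphisms. Taking $F=M_S(U)$ for $U\subset S$ open gives the support property. Lemmas 2.2 and 4.2 then give base change and the assertions about $f_!$.

Finally, let $f$ be proper and log smooth. Then $\underline{\operatorname{Hom}}(M_S(X),F)\simeq f_*f^*F$. The canonical map
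$$\underline{\operatorname{Hom}}(M_S(X),\mathbf 1)\otimes F\to\underline{\operatorname{Hom}}(M_S(X),F)$$
is $\mathrm{pr}_f(\mathbf 1,F)$, which is invertible. So $M_S(X)$ is dualizable. ∎

## 6. Proof of Theorem C

Assume (N) and (Σ). For a log smooth $g:V\to S$ with $j:V^{\rm ver}\to V$, put
$$Q_g(G)=\mathrm{cofib}(j_\sharp j^*g^!G\to g^!G).$$
This commutes with Tate twists and with restriction to open subsets of $V$. Suppose that $f:X\to S$ is log smooth, that $w:V\to X$ is vertical and log smooth, and that the vertical loci over $S$ satisfy $V^{\rm ver}=w^{-1}X^{\rm ver}$. Then Theorem A(3) gives
$$Q_{fw}(G)\simeq\omega_w\otimes w^*Q_f(G).\tag{5}$$

**Proposition 6.1.** *For every log smooth $g:V\to S$ and every $G$, we have $\Gamma(V,Q_g(G))=0$.*

*Proof.* By Mayer–Vietoris, it suffices to prove this for all sufficiently small open subsets of $V$.

*Step 1: for $g:S\times\square^r\to S$, we have $\pi_{r*}Q_g(G)=0$.* We use induction on $r$, for all $S$ and $G$. The case $r=0$ is trivial.

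Where one coordinate is nonzero, we are in the case $r-1$ over $S\times\mathbb A^1$, with $G$ replaced by its $!$-pullback. So $\pi_{r*}Q_g(G)$ is supported on the origin. It therefore suffices to prove $g_*Q_g(G)=0$.

Consider the counits
$$g_*j_\sharp j^*g^!G\to g_*g^!G\to G.$$
The functor $g^*$ is fully faithful by (T3) and (T4). In the adjoint triple $g^*\dashv g_*\dashv g^!$, this implies that $g^!$ is fully faithful. So the second map is invertible.

The composite is the counit for the right adjoint $j^*g^!\simeq\omega_{gj}\otimes(gj)^*$. This functor is fully faithful, since $gj$ is the projection of an affine space. So the first map is invertible too, as required.

*Step 2: $V$ is locally free.* By Lemma 5.4 we may assume that $V$ is split, that $w:V\to S\times\square^r$ is log smooth, and that $\omega_w\simeq\mathbf 1(d)[2d]$.

The map $w$ is the base change along $\pi_r$ of the vertical map $w_0:V_0\to S\times(\mathbb P^1)^r$. The open subset $V^{\rm ver}$ is the locus where all $r$ coordinates are nonzero. So (5) applies. If $Q$ is the object on $S\times\square^r$ from Step 1, Theorem B gives
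$$\Gamma(V,w^*Q)\simeq\Gamma(V_0,w_0^*\pi_{r*}Q)=0.$$
The same holds for all twists of $Q$, which settles this case.

*Step 3: the general case.* We may assume that there is a dividing cover $b:V'\to V$ with $V'$ locally free. Put
$$U_1=b^{-1}V^{\rm ver}\ \subset\ U_2=V'^{\,\rm ver}.$$
Let $u:U_2\to V'$ be the inclusion, and put $\omega=\omega_{gbu}$ and $D=\mathrm{cofib}(M_{U_2}(U_1)\to\mathbf 1)$.

Since $b^*$ is an equivalence, $b^!\simeq b^*$. Theorem A(3) for $gbu$ then gives a cofiber sequence
$$u_\sharp(D\otimes\omega\otimes(gbu)^*G)\to b^*Q_g(G)\to Q_{gb}(G).$$
By Step 2, it suffices to show that $\Gamma(V',-)$ kills the first term. Let $Y=V^{\rm st}$ and $c=q_gbu:U_2\to Y$. By the projection formula, it suffices to prove $c_!(D\otimes\omega)=0$.

Factor $c$ through its graph:
$$U_2\xrightarrow{\delta}U_2\times_SY\xrightarrow{p}Y.$$
Here $\delta$ is a strict closed immersion, because $Y\to S$ is strict. The map $p$ is vertical and log smooth, and $\delta^*\omega_p\simeq\omega$. By Theorem A(3),
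$$c_!(D\otimes\omega)\simeq p_\sharp\delta_*D.$$

Put $N=V\times_SY$, and let $O\subset N$ be the complement of the graph of $q_g$. By localization, $p_\sharp\delta_*D$ is the total cofiber of
$$\begin{array}{ccc}M_Y(O\times_VU_1)&\to&M_Y(O\times_VU_2)\\ \downarrow&&\downarrow\\ M_Y(N\times_VU_1)&\to&M_Y(N\times_VU_2).\end{array}$$
Now $N\times_VU_1$ is a dividing cover of the vertical locus of $N$ over $Y$. Also $N\times_VU_2$ is the vertical locus of the dividing cover $N\times_VV'$ of $N$. So both motives in the bottom row map isomorphically to $M_Y(N)$. The same argument applies to $O$. Both rows are therefore isomorphisms, and the total cofiber vanishes. ∎

**Proof of Theorem C.** By Theorem A(3), $j_\sharp j^*f^!G\simeq j_\sharp j^*f^*G\otimes\omega_f$. So we must show that the mapping spectrum from $K$ to $Q_f(G)$ vanishes for $K\in\mathscr T^{\rm ex}(X)$.

Absorbing twists into $G$, we may take $K=M_X(V)$, where $w:V\to X$ is exact, vertical and log smooth, and $\omega_w\simeq\mathbf 1(d)[2d]$.

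We have $V^{\rm ver}=w^{-1}X^{\rm ver}$. The inclusion $\supset$ holds because $w$ is vertical. The inclusion $\subset$ holds because exact homomorphisms reflect divisibility. So (5) and Proposition 6.1 give $\Gamma(V,w^*Q_f(G))=0$. This proves the first assertion.

Now let $\mathscr T$ be a compactly generated log motivic $\infty$-category, and let $f$ be exact and log smooth. Park's functor $f_!^{\rm ex}$ is defined from a standard model, using the right adjoints $h_*^{\rm ex}$ of pullback on $\mathscr T^{\rm ex}$. The expectation in [P4, §1.3] is that its right adjoint is $j_\sharp j^*f^*(-)\otimes\mathrm{Th}(T_f)$. This functor preserves $\mathscr T^{\rm ex}$, so it remains to identify $f_!^{\rm ex}$ with the restriction of our $f_!$.

Exact log smooth morphisms are $\mathbb Q$-integral [P3, §2.4]. Hence so are both proper factors $h$ of a standard model of $f$. For such $h$, Park's theorem [P4, Theorem 1.3.1(1)] says that the exchange map $v^*h_*^{\rm ex}\to h_*'^{\,\rm ex}v'^*$ is invertible for every $v$.

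Let $v:V\to Y$ be any log smooth morphism to the target of $h$, and let $V'$ be its base change along $h$. For $K$ in $\mathscr T^{\rm ex}$ we obtain
$$\Gamma(V,h_*^{\rm ex}K)\simeq\Gamma(V',K)\simeq\Gamma(V,h_*K).$$
This composite is induced by the canonical map $h_*^{\rm ex}K\to h_*K$, which is therefore invertible by (T5). Thus $f_!^{\rm ex}K\simeq f_!K$. ∎

## 7. Sharpness

**Proposition 7.1.** *Assume (N), and assume $\mathscr T(\operatorname{Spec}k)\neq0$ for every field $k$ with $\operatorname{Spec}k$ of finite type over $B$. Then a proper log smooth morphism is pure if and only if it is vertical. This applies to $\mathrm{SH}$.*

*Proof.* First, $\mathscr T$ is nonzero on the standard log point over $k$. Otherwise $\mathbf 1\simeq j_\sharp\mathbf 1$ on $\mathbb A_{\mathbb N,k}$, where $j$ is the inclusion of $\mathbb G_m$. Then (N) and (T3) would give
$$\Gamma(\mathbb A_{\mathbb N,k},\mathbf 1)\simeq\Gamma(\mathbb A^1_k,j_\sharp\mathbf 1)=0.$$
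This is impossible, since $\mathbb A_{\mathbb N,k}$ has a $k$-point. Every log point receives a map from a standard one, so $\mathscr T$ is nonzero on every log point.

Suppose that $f:X\to S$ is pure but not vertical. Choose a strict closed point $i:x\to X$ outside $X^{\rm ver}$. By (T4),
$$f_\sharp i_*\mathbf 1=\mathrm{cofib}(M_S(X-x)\to M_S(X))=0.$$
Purity gives $(fi)_*\mathbf 1(d)[2d]=0$ for some $d$. Hence $\Gamma(x,\mathbf 1)=0$, a contradiction. The converse is Theorem A(2). ∎

The last two axioms in [P3, Definition 2.1.1] require a certain square to be cartesian. Let $\rho:Y\to\underline Y$ and $j:Y^\circ\to\underline Y$ be the canonical maps. Taking fibers of its rows, the requirement is that
$$j_\sharp j^*F\to\rho_*\rho^*j_\sharp j^*F$$
be invertible. The penultimate axiom asks this for $Y$ log smooth over a scheme and $F$ pulled back from that scheme. The last asks it for $Y$ with a chart $\mathbb N$ and all $F$, which is (N). Park leaves open whether these two axioms follow from the others.

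**Proposition 7.2.** *Let $B\ne\emptyset$. Neither of these two axioms follows from (T1)–(T5) and compact generation, and Theorem B is false without (N). The last axiom implies the penultimate one.*

*Proof.* The implication is Lemma 5.1.

For the rest, put $\mathscr T(S)=\mathrm{SH}(S^\circ)$. The functor $S\mapsto S^\circ$ preserves fiber products, strict Nisnevich squares, and strict closed immersions with their complements. It sends log smooth morphisms to smooth morphisms. It sends dividing covers and the inclusions $X^{\rm ver}\subset X$ to isomorphisms. Every smooth $S^\circ$-scheme is log smooth over $S$. So $\mathscr T$ satisfies (T1)–(T5) and is compactly generated.

For $Y=\mathbb A_{\mathbb N,B}$ and $F=\mathbf 1$, the displayed map is $j_\sharp\mathbf 1\to j_*\mathbf 1$ in $\mathrm{SH}(\mathbb A^1_B)$. Its source has zero global sections and its target does not. So both axioms fail. Base change of $\rho_*$ to the origin fails as well. ∎

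**Example 7.3.** Take $\mathscr T=\mathrm{SH}$, let $S$ be a standard log point with generator $t$, and let $f:X=S\times\mathbb A_{\mathbb N}\to S$. The map
$$V=S\times\mathbb G_m\to X,\qquad x=t\lambda,$$
is a log étale monomorphism whose image misses $X^{\rm ver}$. So for $K=M_X(V)$, the right side of the formula in Theorem C vanishes. But $f_!K\simeq M_S(S\times\mathbb G_m)(-1)[-2]\neq0$. Thus the hypothesis $K\in\mathscr T^{\rm ex}(X)$ is needed.

Testing against the same $K$ shows that $f^*\mathbf 1\to j_*j^*f^*\mathbf 1$ is not invertible in $\mathscr T(X)$. This contradicts [P2, Proposition 2.3.6] as stated, which enters the proof of purity of the conic through [P2, Lemma 5.2.1]. The proof in §3 above does not use it.
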